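\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sD}{\mathscr D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Critical exponents for cyclicity of bounded functions on polyballs}
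\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded function on the disk that is cyclic in one Hardy space $H^p$ is cyclic in all of them. We show that this fails on every other polyball. Hence no condition independent of $p$ can take the place of outerness in several variables, even for bounded functions. For each $q\ge2$ there is a function in the ball algebra of $\bB_d$, $d\ge2$, that is cyclic in $H^p$ exactly when $p<q$, and a bounded function that is cyclic exactly when $p\le q$. On the polydisk, and on any product of two or more balls, bounded functions of both kinds exist for every $q>1$. On the ball the restriction $q\ge2$ is sharp, and we obtain the complete list of sets of exponents for which a bounded function can be cyclic.

The construction exploits the fact that a holomorphic function vanishes along a hypersurface to integer order. Weights on thin tubes around rapidly oscillating hypersurfaces drive a stopped random walk that preserves the Szeg\H{o} infimum at the exponent $q$ and collapses it at a smaller exponent. Inner functions then allow the walk to be restarted infinitely often.
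\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cyclicity}

A member of a space of holomorphic functions is \emph{cyclic} if its polynomial multiples are dense. By the Smirnov--Beurling theorem \cite{Smi32,Beu49}, extended to $p<1$ in \cite{Gam66}, the cyclic functions in $H^p(\bD)$ are the outer functions. In several variables cyclic functions are still outer, but Rudin \cite{Rud69} found a bounded outer function on the bidisk that is not cyclic. Finding the right substitute for outerness has been the central problem of the subject since then; see the survey \cite{Sam25}. Sampat \cite{Sam26} recently settled the case of polynomials, in all total-degree Dirichlet-type spaces on polyballs.

For general functions, a first thing to decide is whether a single substitute can serve every Hardy space, as outerness does on the disk. This independence of the exponent is property (NI) in \cite{Sam25}. We show that it fails for bounded functions on every polyball except the disk, and on the ball we determine all the ways in which it can fail.

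\subsection{Hardy spaces on polyballs}

As in \cite{Sam26}, a \emph{polyball} is a product $\Omega=\bB_{d_1}\times\dots\times\bB_{d_r}$ of Euclidean unit balls, of dimension $D=\sum_kd_k$. Its distinguished boundary $\Sigma$ is the product of the spheres, and $\sigma$ is the product of their normalized surface measures. For $0<p<\infty$ we identify the Hardy space $H^p=H^p(\Omega)$ with the closure of the polynomials in $L^p(\sigma)$. We write $A(\Omega)$ for the algebra of holomorphic functions that are continuous on $\overline\Omega$.

For $f\in H^\infty(\Omega)$, let $[f]_p$ be the closure in $H^p$ of the polynomial multiples of $f$, and put
\[
 \cE(f)=\{p\in(0,\infty)\ :\ [f]_p=H^p\}.
\]
If $p\in\cE(f)$, then $(0,p]\subseteq\cE(f)$. On the disk, $\cE(f)$ is either empty or all of $(0,\infty)$.

\subsection{Main results and outline of proofs}

Our principal result prescribes $\cE(f)$.

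\begin{mainthm}\label{thm:A}
Let $\Omega$ be a polyball with $D\ge2$. Let $2\le q<\infty$ if $r=1$, and let $1<q<\infty$ if $r\ge2$. Then there are $f,g\in H^\infty(\Omega)$ with
\[
 \cE(f)=(0,q)\qquad\text{and}\qquad\cE(g)=(0,q].
\]
If $\Omega$ is a ball or a polydisk, then $f$ can be chosen in $A(\Omega)$.
\end{mainthm}

A short argument with $L^2$ estimates shows that the range of $q$ cannot be enlarged on the ball.

\begin{mainthm}\label{thm:B}
If $f\in H^\infty(\bB_d)$ and $\cE(f)\ne\varnothing$, then $\cE(f)\supseteq(0,2)$.
\end{mainthm}

The proof of Theorem~\ref{thm:A} works with the \emph{Szeg\H{o} functional}
\begin{equation}\label{eq:Lambda}
 \Lambda_p(c)=\inf\{\log\|Fe^c\|_p\ :\ F\text{ a polynomial},\ F(0)=1\}.
\end{equation}
On the disk, $\Lambda_p(c)=\int c\,d\sigma$ for every $p$. In higher dimension, Lemma~\ref{lem:tubes} produces tubes of radius $\eps$ around hypersurfaces $\{\Phi_M=\tau\}$, where $\Phi_M$ has high frequency and $\Phi_M(0)=0$. Their measure is $O(\eps^\kappa)$, with $\kappa=2$ on the ball and $\kappa=1$ on the bidisk, and they reproduce holomorphic functions up to an error of about $\tau$. Consequently $\Lambda_q$ does not decrease when the weight is multiplied by about $\eps^{-\kappa/q}$ on the tubes and by about $\tau$ elsewhere.

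Now raise these two factors to a power $s$ and work in $L^p$. If $q\ge\kappa$, the test function $(1-\Phi_M/\tau)^k$ makes $\Lambda_p$ decrease whenever $k<s<k+q/p$. For $p=q$ these windows miss the integers, while for $p<q$ they cover every $s>0$. Proposition~\ref{prop:walk} amplifies this discrepancy by a stopped random walk, and Lemma~\ref{lem:concentrate} lets us repeat the walk indefinitely.

The two theorems have the following consequences.

\begin{corollary}
Let $d\ge2$. The sets $\cE(f)$, $f\in H^\infty(\bB_d)$, are precisely $\varnothing$, $(0,\infty)$, and the intervals $(0,q)$ and $(0,q]$ with $2\le q<\infty$.
\end{corollary}

\begin{corollary}
On every polyball other than the disk, some bounded function is cyclic in $H^p$ for all $p<2$ but not in $H^2$, and some bounded function is cyclic in $H^2$ but in no $H^p$ with $p>2$.
\end{corollary}

The closest earlier result that we know is due to Borichev and Hedenmalm \cite{BH97}. They constructed an invertible noncyclic function in the Bergman space $A^q(\bD)$. It is cyclic in $A^p(\bD)$ for $p<q$, and it can be regarded as an element of $H^q(\bB_2)$. That phenomenon occurs only when there is no integrability to spare. Indeed, for a function in $A^q(\bD)$, cyclicity in $A^p(\bD)$ is the same for all $p<q$ by Brown and Korenblum \cite{BK88}; for singular inner functions this is contained in the Korenblum--Roberts theorem \cite{Kor81,Rob85}. Sufficient conditions for cyclicity in several variables can be found in \cite{NGN70,Nik12,AT20,AN26}. We do not characterize the cyclic vectors of $H^2$, and for $r\ge2$ we do not know whether $\cE(f)$ can be nonempty without containing $(0,1]$.

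Several ingredients are borrowed. Playing integer orders of vanishing against real exponents is the idea behind the Forn\ae ss--Sibony counterexamples to weighted $L^p$ estimates for $\bar\partial$ \cite{FS91}. Our polynomials $\Phi_M$ on the ball are variants of those of Ryll and Wojtaszczyk \cite{RW83}. Multiplying high-frequency functions by continuous ones is a standard device in the construction of inner functions \cite{Ale82,Low82,Rud86}. Theorem~\ref{thm:B} uses the Berndtsson--Lempert approach to $L^2$ extension \cite{Ber06,BL16}, with a passage to the boundary like the one in \cite{Gua19}.

\subsubsection*{\textbf{Disclosure of AI usage}}
This article, including its proofs, was written by an AI system.

\section{Properties of the Szeg\H{o} functional}\label{sec:properties}

Let $S(z,\zeta)$ be the Cauchy--Szeg\H{o} kernel and $\cP$ the Poisson--Szeg\H{o} integral of $\Omega$; see \cite{Rud69,Rud80}. We use \eqref{eq:Lambda} for $1<p<\infty$ and for measurable $c$ that are bounded above. By density, the infimum is unchanged if $F$ ranges over all of $H^p$ subject to $F(0)=1$.

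\begin{enumerate}[wide,itemsep=2mm]
\item \textbf{Order.} The quantity $\Lambda_p(c)$ increases with $c$ and with $p$. Jensen's inequality and the choice $F=1$ give
\[
 \int_\Sigma c\,d\sigma\le\Lambda_p(c)\le\sup c .
\]

\item \textbf{Pluriharmonic shifts.} Let $h\in H^\infty$ and $u=\re h$. Multiplying $F$ by $e^{\pm(h-h(0))}$ gives $\Lambda_p(c+u)=\Lambda_p(c)+u(0)$. In particular, if $0\le c\le u$ and $\eta>0$, then
\begin{equation}\label{eq:shift}
 \Lambda_p(\eta c)\le\eta u(0),\qquad
 \Lambda_p((1-\eta)c)\ge\Lambda_p(c)-\eta u(0).
\end{equation}

\item \textbf{Continuity.} Suppose $c_n\to c$ a.e. If the $c_n$ have a common upper bound, then dominated convergence for each fixed $F$ gives $\limsup\Lambda_p(c_n)\le\Lambda_p(c)$. If they also have a common lower bound, then $\Lambda_p(c_n)\to\Lambda_p(c)$. Indeed, almost extremal polynomials $F_n$ are then bounded in $H^p$. Along a subsequence realizing the lower limit we may assume $F_n\rightharpoonup F$. Then $F(0)=1$ and $F_ne^{c_n}\rightharpoonup Fe^c$, so $\|Fe^c\|_p\le\liminf\|F_ne^{c_n}\|_p$.

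\item \textbf{A test for cyclicity.} Let $f\in H^\infty$ with $f(0)\ne0$. Then
\begin{equation}\label{eq:test}
 p\in\cE(f)\iff\Lambda_p(\log|f|)\le\log|f(0)| .
\end{equation}
If $P_nf\to1$ in $H^p$, then $P_n(0)\to1/f(0)$ and the inequality follows. Conversely, the inequality provides $F_n\in[f]_p$ with $F_n(0)=1$ and $\|F_n\|_p\to1$. Since $\|(F_n+1)/2\|_p\ge1$, uniform convexity gives $F_n\to1$.

\item \textbf{Products and powers.} Here $0<p<\infty$. For bounded $f$ we have $fH^p\subseteq[f]_p$, so $\cE(fg)=\cE(f)\cap\cE(g)$ for bounded $f$ and $g$. If $f$ has no zeros and $t>0$, then each of $f$ and $f^t$ divides an integer power of the other in $H^\infty$. Hence $\cE(f^t)=\cE(f)$.

Next let $f=\prod_ne^{-h_n}$, where $\re h_n\ge0$ and $\sum_n|h_n(0)|<\infty$. Then
\begin{equation}\label{eq:product}
 \cE(f)=\bigcap_n\cE(e^{-h_n}).
\end{equation}
Indeed, if every factor is cyclic in $H^p$, then $[f]_p$ contains every tail of the product. The tails are bounded by $1$ and their values at $0$ tend to $1$. So they tend to $1$ in $H^2$, and therefore in $H^p$.

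\item \textbf{Localizable sequences.} Call a bounded sequence $(G_M)$ in $H^\infty$ \emph{localizable} if for every $\chi\in C(\Sigma)$ there are $H_M\in H^\infty$ with
\[
 H_M(0)=0,\qquad\|H_M-\chi G_M\|_{L^\infty(\sigma)}\to0 .
\]
It is enough to check this when $\chi$ is a polynomial in $z$ and $\bar z$. The product of a localizable sequence and a bounded sequence in $H^\infty$ is localizable. On $\bD^2$, the sequence $(z_1z_2)^M$ is clearly localizable.

On $\bB_d$, every bounded sequence that tends to $0$ locally uniformly is localizable (cf.\ \cite[\S6.5]{Rud80}). To see this, let $H_M$ be the Cauchy integral of $\chi G_M$. Then
\[
 H_M(z)-\chi(z)G_M(z)=\int_\Sigma k_zG_M\,d\sigma,\qquad
 k_z(\zeta)=S(z,\zeta)(\chi(\zeta)-\chi(z)).
\]
We have $|k_z(\zeta)|\le C|1-\ip{z,\zeta}|^{1/2-d}$. So the $k_z$ are uniformly integrable by \cite[1.4.10]{Rud80}, and $\{k_z:z\in\overline{\bB_d}\}$ is compact in $L^1(\sigma)$. Since $G_M\to0$ weak-star, the integrals tend to $0$ uniformly in $z$. It remains to subtract $H_M(0)$, which tends to $0$.

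Every ball carries an inner function that vanishes at $0$ \cite{Ale82,Low82}. Thus both $\bB_d$ and $\bD^2$ carry an inner function $I$ such that $I(0)=0$ and $(I^M)$ is localizable.
\end{enumerate}

\section{Theorem A: Prescribing the critical exponent}

Until the last step of this section, $(\Omega,\kappa)$ is either $(\bB_d,2)$ with $d\ge2$, or $(\bD^2,1)$. We write $q'$ for the exponent conjugate to $q$. The first lemma contains all the geometry.

\begin{lemma}\label{lem:tubes}
There are $C\ge1$ and $\tau_0>0$, depending only on $\Omega$, with the following property. Whenever $0<\eps\le\tau\le\tau_0$, there are a localizable sequence of polynomials $\Phi_M$ and Borel sets $E_M\subseteq\Sigma$, defined for all large $M$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\Phi_M|\le C$ on $\Sigma$, and $|\Phi_M-\tau|\le C\eps$ on $E_M$.
\item $\limsup_M\int_{E_M}W\,d\sigma\le C\eps^\kappa\int_\Sigma W\,d\sigma$ whenever $0\le W\in L^1(\sigma)$.
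\item Let $1<q<\infty$, and let polynomials $F_M$ converge weakly in $H^q$ to $F$ as $M\to\infty$ along a subsequence. Then for $0\le W\in L^{q'}(\sigma)$,
\[
 \int_\Sigma W|F|\,d\sigma\le\Bigl(\log\frac1\eps\Bigr)^C\liminf_M\int_\Sigma W|F_M|\bigl(\tau+\eps^{-\kappa}\one_{E_M}\bigr)\,d\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\eps$ and $\tau$, both (b) and (c) pass to norm limits in $W$. So we may assume that $W$ is continuous. Implied constants depend only on $\Omega$, and $\tau_0$ is as small as needed. Steps 1--3 treat the ball.

\medskip\noindent\textbf{Step 1. The polynomials.}
Equip $\Sigma$ with the pseudometric $\mathsf d(\zeta,\zeta')=(1-|\ip{\zeta,\zeta'}|^2)^{1/2}$. A $\mathsf d$-ball of radius $t\le1$ has measure $t^{2d-2}$. Put $L=\log(1/\eps)$, and let $\{\zeta_j\}$ be a maximal $L/\sqrt M$-separated set. The balls of radius $L/\sqrt M$ about these points cover $\Sigma$, and there are at most $(4M/L^2)^{d-1}$ of them. The cells
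\[
 \cQ_j=\{\zeta\in\Sigma:\mathsf d(\zeta,\zeta_j)\le2/\sqrt M\}
\]
are disjoint. Choose unit vectors $\zeta_j'\perp\zeta_j$ and set
\[
 \phi_j(z)=\sqrt M\,\ip{z,\zeta_j}^M\ip{z,\zeta_j'},\qquad\Phi_M=\sum_j\phi_j .
\]
For $\zeta\in\Sigma$ put $y_j=\sqrt M\,\mathsf d(\zeta,\zeta_j)$. Then $|\phi_j(\zeta)|\le y_je^{-y_j^2/2}$. Comparing measures shows that at most $(1+2Y/L)^{2d-2}$ indices satisfy $y_j\le Y$. Hence $|\Phi_M|\le C$. On $\cQ_j$ every other index has $y_i\ge L-2$, so
\begin{equation}\label{eq:tail}
 |\Phi_M-\phi_j|\le\sum_{n\ge L-3}(n+2)^{2d-1}e^{-n^2/2}\le e^{-L}=\eps
 \quad\text{on }\cQ_j .
\end{equation}
Since $\Phi_M$ is bounded and homogeneous of degree $M+1$, the sequence is localizable by property (6).

\medskip\noindent\textbf{Step 2. The tubes.}
Fix $j$ and use unitary coordinates in which $\zeta_j=e_1$ and $\zeta_j'=e_2$. Parametrize the sphere by
\[
 \zeta=(ae^{i\theta},\,\omega_2e^{-iM\theta},\,\omega''),\qquad
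 \omega=(\omega_2,\omega'')\in\bB_{d-1},\qquad a=\sqrt{1-|\omega|^2}.
\]
The variable $\omega''$ is absent if $d=2$. In these coordinates $d\sigma=\frac{d\theta}{2\pi}\,dV(\omega)$, where $V$ is normalized volume, and $\phi_j=\sqrt M\,a^M\omega_2$.

Fix $|\omega''|\le1/(2\sqrt M)$. As $\omega_2$ runs through $[0,2\tau/\sqrt M]$, we have $a^M\ge1/2$, and $\phi_j$ increases from $0$ to a value at least $\tau$. Let $\beta(\omega'')$ be the point at which it equals $\tau$. Define
\[
 \Delta=\Bigl\{\omega:|\omega''|\le\tfrac1{2\sqrt M},\ |\omega_2-\beta(\omega'')|<\tfrac\eps{\sqrt M}\Bigr\},\qquad
 T_j=\{\zeta:\omega\in\Delta\},
\]
and let $E_M=\bigcup_jT_j$. Then $T_j\subseteq\cQ_j$, and $\sigma(T_j)=V(\Delta)$ is a constant multiple of $\eps^2M^{1-d}$. On $\Delta$ we have $|\omega_2|\le3\tau/\sqrt M$. In that range $\phi_j$ is $2\sqrt M$-Lipschitz in $\omega_2$, so $|\phi_j-\tau|\le2\eps$ on $T_j$. Together with \eqref{eq:tail}, this proves (a).

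On $\cQ_j$ we have $W(\zeta)=W(e^{i\theta}\zeta_j)+o(1)$ uniformly, and both $T_j$ and $\cQ_j$ are defined by conditions on $\omega$ alone. Therefore
\[
 \int_{T_j}W\,d\sigma\le C\eps^2\int_{\cQ_j}W\,d\sigma+o(1)\sigma(\cQ_j).
\]
Summing over $j$ proves (b).

\medskip\noindent\textbf{Step 3. The reproducing inequality.}
Fix $0<\rho<1$. For $|\lambda|=\rho$ let
\[
 P_\lambda(z)=\frac z{z-\lambda}+\frac{\bar\lambda z}{1-\bar\lambda z}.
\]
This function is holomorphic in $\rho<|z|<1/\rho$ and agrees with the Poisson kernel on $\bT$. Write $\mathsf M_t$ for the mean over $|z|=t$. For $t$ in the annulus and any polynomial $G$ we have $\mathsf M_t(GP_\lambda)=G(\lambda)$. For large $M$, we also have $|P_\lambda(te^{i\theta})|\le2P_\lambda(e^{i\theta})$ whenever $1-4/M\le t^2\le1$.

For $\omega\in\Delta$ consider the holomorphic curve
\[
 \Gamma_\omega(z)=(z,\ \omega_2a^Mz^{-M},\ \omega'').
\]
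At $z=ae^{i\theta}$ it passes through the point of $T_j$ with coordinates $(\theta,\omega)$. By Cauchy's theorem, $\mathsf M_t((F_M\circ\Gamma_\omega)P_\lambda)$ does not depend on $t$. Thus
\begin{equation}\label{eq:contour}
 F_M(\lambda,0,\omega'')=\mathsf M_a\bigl((F_M\circ\Gamma_\omega)P_\lambda\bigr)
 +\mathsf M_t\bigl([F_M(\,\cdot\,,0,\omega'')-F_M\circ\Gamma_\omega]P_\lambda\bigr).
\end{equation}
Take $t^2=1-y/M$ with $2\le y\le4$. For $|z|=t$, the points $(0,\omega'')$ and $(\omega_2a^Mz^{-M},\omega'')$ of $\bC^{d-1}$ have norm at most $1/\sqrt M$, and their distance is $O(\tau/\sqrt M)$. By the Cauchy estimates, the bracket in \eqref{eq:contour} is at most $C\tau$ times the mean of $|F_M(z,z')|$ over the sphere $|z'|=\sqrt{y/M}$. These points $(z,z')$ lie in $\cQ_j$. Averaging over $z'$, over $\arg z$ and over $y\in[2,4]$ produces a probability measure on $\cQ_j$ with density at most $M^{d-1}$ with respect to $\sigma$.

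Now average \eqref{eq:contour} over $y$ and over $\omega\in\Delta$. The $F_M$ are equicontinuous on compact subsets of $\bB_d$, so $F_M(\lambda,0,\omega'')=F_M(\lambda\zeta_j)+o(1)$. With $w_M=\tau+\eps^{-2}\one_{E_M}$, we obtain
\begin{equation}\label{eq:local}
 |F_M(\lambda\zeta_j)|\le CM^{d-1}\int_{\cQ_j}|F_M|\,w_M\,P_\lambda(e^{i\theta})\,d\sigma+o(1),
\end{equation}
uniformly in $j$ and in $|\lambda|=\rho$.

Put $\lambda=\rho e^{is}$, multiply \eqref{eq:local} by $(L^2/M)^{d-1}W(e^{is}\zeta_j)$, average in $s$, and sum over $j$. The balls of radius $L/\sqrt M$ cover $\Sigma$ and have measure $(L^2/M)^{d-1}$. By equicontinuity, the left side is therefore at least $\int W(\zeta)|F_M(\rho\zeta)|\,d\sigma-o(1)$. On the right, the average in $s$ produces $W^\rho(e^{i\theta}\zeta_j)$, where
\[
 W^\rho(\zeta)=\frac1{2\pi}\int_0^{2\pi}W(e^{is}\zeta)P_\rho(e^{is})\,ds .
\]
On $\cQ_j$ this equals $W^\rho(\zeta)+o(1)$. Letting $M\to\infty$ gives
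\[
 \int_\Sigma W(\zeta)|F(\rho\zeta)|\,d\sigma\le CL^{2d-2}\liminf_M\int_\Sigma W^\rho|F_M|w_M\,d\sigma .
\]
As $\rho\to1$, we have $W^\rho\to W$ uniformly, while $F_Mw_M$ is bounded in $L^1$. This proves (c).

\medskip\noindent\textbf{Step 4. The bidisk.}
For $|t|<\eps$ and $\frac12\le|\lambda|\le1$ let
\[
 \mu_t(\lambda)=e^{it}\Bigl(\frac{1+\tau\lambda^{-4}}{1+\tau\lambda^4}\Bigr)^{1/2}=1+O(\tau),\qquad
 \Gamma_t(\lambda)=\bigl(\lambda\mu_t(\lambda),\,\lambda/\mu_t(\lambda)\bigr).
\]
These are holomorphic in $\lambda$, and $|\mu_t|=1$ on $\bT$. Let $E=\{\Gamma_t(\lambda):\lambda\in\bT,\ |t|<\eps\}$. This is the image of a strip of measure $\eps/\pi$ under the two-to-one, measure-preserving map $(\lambda,\mu)\mapsto(\lambda\mu,\lambda/\mu)$ of $\bT^2$. Hence $\sigma(E)\le2\eps/\pi$. The polynomial
\[
 \Phi(z)=z_1^3z_2+\tau z_1^5z_2^3-z_1^2z_2^2
\]
satisfies $\Phi(\Gamma_t(\lambda))=e^{2it}(\lambda^4+\tau)-\lambda^4$, so $|\Phi-\tau|\le4\eps$ on $E$.

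Write $z^M=(z_1^M,z_2^M)$, and put $\Phi_M(z)=\Phi(z^M)$ and $E_M=\{z:z^M\in E\}$. Then (a) holds, and $(\Phi_M)$ is localizable because $z_1z_2$ divides $\Phi$. Part (b) holds because $\one_{E_M}\to\sigma(E)$ weak-star.

For a polynomial $G$, the means of $G\circ\Gamma_t$ over $|\lambda|=1$ and over $|\lambda|=\frac12$ are equal. On the smaller circle $\Gamma_t(\lambda)=(\lambda,\lambda)+O(\tau)$, so the common value is $G(0)+O(\tau\|G\|_1)$. Averaging in $t$ gives
\[
 |G(0)|\le C\int_\Sigma|G|(\tau+\eps^{-1}\one_E)\,d\sigma .
\]
By the Hahn--Banach theorem there is $\Psi$ with $|\Psi|\le C(\tau+\eps^{-1}\one_E)$ and $\int G\Psi\,d\sigma=G(0)$ for all polynomials $G$. It follows that $\int z^\alpha\Psi(z^M)\,d\sigma=\int z^\alpha\,d\sigma$ whenever $\alpha\in\mathbb Z^2$ and $\alpha_1,\alpha_2>-M$. Therefore
\[
 \int_\Sigma F_M\,\varphi\,\Psi(z^M)\,d\sigma\longrightarrow\int_\Sigma F\varphi\,d\sigma
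\]
for trigonometric polynomials $\varphi$, and hence for all continuous $\varphi$. Taking the supremum over $|\varphi|\le W$ proves (c).
\end{proof}

We next express the lemma as two opposite inequalities for the Szeg\H{o} functional. They describe one step of the walk.

\begin{lemma}\label{lem:step}
Let $1<p<q<\infty$ with $q\ge\kappa$. Let $\delta>0$ satisfy $p(1+2\delta)<q$, and let $K\in\bN$. There are numbers $A,N>0$ and Borel sets $E_M$ with the following properties. For $0\le k\le K$ put
\[
 \xi_M=\begin{cases}A&\text{on }E_M,\\-N&\text{off }E_M,\end{cases}\qquad
 \xi_{M,k}=\begin{cases}1+(k+1+2\delta)A&\text{on }E_M,\\1-(k+\delta)N&\text{off }E_M.\end{cases}
\]
Then for all bounded measurable $x,y$ and all disjoint measurable sets $R^0,\dots,R^K$ with union $R$,
\begin{align}
 \liminf_M\Lambda_q(x+\one_R\,\xi_M)&\ge\Lambda_q(x),\label{eq:lower}\\
 \limsup_M\Lambda_p\Bigl(y+\sum_k\one_{R^k}\,\xi_{M,k}\Bigr)&\le\Lambda_p(y).\label{eq:upper}
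\end{align}
\end{lemma}

\begin{proof}
Put $\vartheta=\kappa(1-p(1+2\delta)/q)>0$ and fix $m\ge1$ with $m\vartheta>pK$. Apply Lemma~\ref{lem:tubes} with $\eps=\tau^m$, where $\tau$ will be chosen small. Define
\[
 \ell=2(1+C)\bigl(\log\tfrac1\eps\bigr)^C,\qquad e^{-N}=\ell\tau,\qquad e^A=\ell\eps^{-\kappa/q}.
\]
As $\tau\to0$ we have $\ell=\tau^{-o(1)}$, so $A,N>0$ for small $\tau$.

To prove \eqref{eq:lower}, take almost extremal polynomials $F_M$ along a subsequence realizing the lower limit. They are bounded in $H^q$, so we may assume $F_M\rightharpoonup F$, with $F(0)=1$. Let $v_M$ equal $\eps^{-\kappa/q'}$ on $E_M$ and $1$ elsewhere. Then
\[
 \tau+\eps^{-\kappa}\one_{E_M}\le2\ell^{-1}e^{\xi_M}v_M .
\]
Put $J=\int_R|F|^qe^{qx}\,d\sigma$. Lemma~\ref{lem:tubes}(b) gives $\limsup\int_R|F|^qe^{qx}v_M^{q'}\,d\sigma\le(1+C)J$. Now apply Lemma~\ref{lem:tubes}(c) with $W=\one_Re^{qx}|F|^{q-1}$, followed by H\"older's inequality. By the choice of $\ell$,
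\[
 J\le J^{1/q'}\liminf_M\Bigl(\int_R|F_M|^qe^{q(x+\xi_M)}\,d\sigma\Bigr)^{1/q}.
\]
On $\Sigma\setminus R$ we use weak lower semicontinuity of the norm. Adding the two estimates gives $\|Fe^x\|_q\le\liminf\|F_Me^{x+\one_R\xi_M}\|_q$, which proves \eqref{eq:lower}.

For \eqref{eq:upper}, let $B_M=1-\Phi_M/\tau$. By Lemma~\ref{lem:tubes}(a),
\[
 |B_M^k|^pe^{p\xi_{M,k}}\le\alpha_k+\beta_k\one_{E_M},
\]
where
\[
 \alpha_k=\bigl[e\,(2C/\tau)^k(\ell\tau)^{k+\delta}\bigr]^p,\qquad
 \beta_k=\bigl[e\,(C\eps/\tau)^k(\ell\eps^{-\kappa/q})^{k+1+2\delta}\bigr]^p .
\]
Here $\alpha_k=\tau^{p\delta-o(1)}$. The power of $\eps$ in $\eps^\kappa\beta_k$ is
\begin{equation}\label{eq:exponent}
 \kappa+pk-\frac{p\kappa}q(k+1+2\delta)=\vartheta+pk\Bigl(1-\frac\kappa q\Bigr)\ge\vartheta .
\end{equation}
This is the only place where $q\ge\kappa$ is used. Hence $\eps^\kappa\beta_k\le\tau^{m\vartheta-pK-o(1)}$. Fix $\tau$ so small that $\alpha_k+C\eps^\kappa\beta_k\le1$ for every $k\le K$.

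Let $F$ be a polynomial with $F(0)=1$, and set
\[
 y_M=y+\sum_k\one_{R^k}\xi_{M,k},\qquad G_M^\circ=1+\sum_k\one_{R^k}(B_M^k-1).
\]
By Lemma~\ref{lem:tubes}(b), $\limsup\|FG_M^\circ e^{y_M}\|_p\le\|Fe^y\|_p$. Each sequence $B_M^k-1$ is localizable, being $\Phi_M$ times a bounded sequence. Approximating the $\one_{R^k}$ in $L^p$ by continuous functions, we find $G_M\in H^\infty$ with $G_M(0)=1$ and with $\limsup\|G_M-G_M^\circ\|_p$ as small as we please. The functions $Fe^{y_M}$ are uniformly bounded, so testing with $FG_M$ proves \eqref{eq:upper}.
\end{proof}

The following proposition is the heart of the proof. It lowers a large weight in a way that is barely visible at the exponent $q$ but removes almost all of it at the exponent $p$.

\begin{proposition}\label{prop:walk}
Let $1<p<q<\infty$, $q\ge\kappa$ and $0<\eta<1$. The following holds for every sufficiently large $U$. For each continuous $c\ge0$ on $\Sigma$ there is a continuous $c'$, with $0\le c'\le c$ and $c'=0$ on $\{c\le U\}$, such that
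\[
 \Lambda_q(c')\ge\Lambda_q\bigl((1-\eta)(c-U)_+\bigr)-\eta,\qquad
 \Lambda_p(c')\le\Lambda_p(3\eta c)+\eta .
\]
\end{proposition}

\begin{proof}
Choose $B>0$ with $2e^{-B\eta}\le\eta$, and put
\[
 \psi(s)=\eta(1+s)+2e^{B(s-1)},\qquad-1\le s\le1 .
\]
Then $\psi\ge0$, $\psi(1-\eta)\le3\eta$ and $\eta\le\psi'\le1+2B$. Also $\psi(s)\ge1$ for $s\ge1-(\log2)/B$. Choose $0<\delta\le\eta$ with $p(1+2\delta)<q$, and an integer $K\ge1+2B$. Let $A$, $N$ and $E_M$ be given by Lemma~\ref{lem:step}. We require
\begin{equation}\label{eq:U}
 U\ge N,\qquad A/U\le(\log2)/B,\qquad(A+N)\max\psi''\le\delta U .
\end{equation}

Given $c$, let $O=\{c>U\}$ and fix an integer $T\ge\max c+1$. Starting from $x_0=(1-\eta)c\one_O$, define for $0\le t<T$
\[
 R_t=\{\zeta\in O:0<x_t<c-A\},\qquad x_{t+1}=x_t+\one_{R_t}\xi_{M_t}.
\]
The frequency $M_t$ will be chosen after $x_t$ is known. The sets $R_t$ decrease, and $-N\le x_t\le c$. Let
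\[
 y_t=c\,\psi(x_t/c)+\sum_{i<t}\one_{R_i}\quad\text{on }O,\qquad y_t=0\quad\text{off }O .
\]

On $R_t$ define the slopes
\[
 s_-=\frac{\psi(x_t/c)-\psi((x_t-N)/c)}{N/c},\qquad
 s_+=\frac{\psi((x_t+A)/c)-\psi(x_t/c)}{A/c}.
\]
They are values of $\psi'$ at points at most $(A+N)/U$ apart. Thus $\delta\le s_-\le K$, and $s_+\le s_-+\delta$ by \eqref{eq:U}. Let $R_t^k$ be the part of $R_t$ where $\lfloor s_--\delta\rfloor=k$. On this set $s_-\ge k+\delta$ and $s_+\le k+1+2\delta$. Since $y_{t+1}-y_t$ equals $1+s_+A$ on $R_t\cap E_{M_t}$ and $1-s_-N$ on $R_t\setminus E_{M_t}$, we get
\[
 y_{t+1}\le y_t+\sum_{k=0}^K\one_{R_t^k}\,\xi_{M_t,k}.
\]
By Lemma~\ref{lem:step}, we can choose $M_t$ so large that
\begin{equation}\label{eq:both}
 \Lambda_q(x_{t+1})\ge\Lambda_q(x_t)-\frac\eta{2T},\qquad
 \Lambda_p(y_{t+1})\le\Lambda_p(y_t)+\frac\eta{2T}.
\end{equation}

Put $c^\circ=(x_T)_+$. Then $0\le c^\circ\le c\one_O$, and we claim that $c^\circ\le y_T$. This is clear where $x_T\le0$. At a point of $O$ with $x_T\ge c-A$, condition \eqref{eq:U} gives $\psi(x_T/c)\ge1$, so $y_T\ge c$. Any other point of $O$ lies in every $R_t$, so there $y_T\ge T\ge c$.

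We also have $x_0\ge(1-\eta)(c-U)_+$ and $y_0\le3\eta c$. Summing \eqref{eq:both} shows that $c^\circ$ satisfies both required inequalities with $\eta/2$ to spare. Finally, $c^\circ$ is an a.e.\ limit of continuous functions that lie between $0$ and $c$ and vanish off the open set $O$. By property (3), one of them serves as $c'$.
\end{proof}

The proposition acts only where $c>U$. The next lemma pushes a given weight above that level by a pluriharmonic perturbation.

\begin{lemma}\label{lem:concentrate}
Let $c\ge0$ be continuous on $\Sigma$, let $U,\eta>0$, and let $1<q<\infty$. There is $H\in A(\Omega)$ with $H(0)=0$ such that $\re H\ge-c-\eta$ on $\Sigma$, $|H|\le\eta$ on $\{c=0\}$, and
\[
 \Lambda_q\bigl((c+\re H-U)_+\bigr)\ge\Lambda_q(c)-\eta .
\]
\end{lemma}

\begin{proof}
For $0<\lambda<1$ let $\gamma(z)=2\lambda z/(1-\lambda z)$. On $\bT$, the function $1+\re\gamma$ is the Poisson kernel $P_\lambda$. By dominated convergence we can fix $\lambda$ so close to $1$ that $v=\min(\|c\|_\infty P_\lambda,U)$ has mean less than $\eta/3$. Since $v$ is Lipschitz, it is the real part of a function in the disk algebra.

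Let $I$ be the inner function from property (6). The sequence $\gamma(I^M)$ is localizable. So for some $M$ there is $G\in H^\infty$ with $G(0)=0$ and $|G-c\,\gamma(I^M)|\le\eta/3$ a.e. Since $|I|=1$ a.e., it follows that
\[
 \re G\ge-c-\tfrac\eta3,\qquad|G|\le\|\gamma\|_\infty c+\tfrac\eta3,\qquad
 \min(c+\re G,U)\le v(I^M)+\tfrac\eta3 .
\]
Now $(s-U)_+=s-\min(s,U)$, so properties (1) and (2) give
\[
 \Lambda_q\bigl((c+\re G-U)_+\bigr)\ge\Lambda_q\bigl(c+\re G-v(I^M)\bigr)-\tfrac\eta3\ge\Lambda_q(c)-\tfrac{2\eta}3 .
\]
Take $H(z)=G(\rho z)$ with $\rho$ close to $1$. The two pointwise assertions follow because $G=\cP[G]$ and $\cP[c](\rho\,\cdot)\to c$ uniformly on $\Sigma$. The last assertion follows from property (3).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
We first treat $\bB_d$ and $\bD^2$, so that $q\ge\kappa$ and $q>1$.

\medskip\noindent\textbf{Step 1. The induction.}
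For $j\ge0$ let $\eta_j=2^{-j-5}$, and choose $1<p_j\uparrow q$ with $p_j<q$. Take $U_j\ge4^j$ large enough for Proposition~\ref{prop:walk} with the parameters $p_j,q,\eta_j$. We construct $h_j\in A(\Omega)$ and continuous functions $c_j$ with
\[
 0\le c_j\le u_j:=\re h_j\quad\text{on }\Sigma,
\]
starting from $h_0=c_0=1$.

Given $h_j$ and $c_j$, apply Lemma~\ref{lem:concentrate} to $c_j,U_j,\eta_j$ to obtain $H_j$. Put
\[
 h_{j+1}=h_j+H_j+\eta_j,\qquad\tilde c_j=c_j+\re H_j+\eta_j .
\]
Then $0\le\tilde c_j\le u_{j+1}$. Let $c_{j+1}$ be the function that Proposition~\ref{prop:walk} assigns to $\tilde c_j$. The numbers $h_j(0)$ are real and increase to a limit $a\le2$. The proposition, the lemma and \eqref{eq:shift} give
\[
 \Lambda_q(c_{j+1})\ge\Lambda_q\bigl((\tilde c_j-U_j)_+\bigr)-3\eta_j\ge\Lambda_q(c_j)-4\eta_j,\qquad
 \Lambda_{p_j}(c_{j+1})\le7\eta_j .
\]
Since $\Lambda_q(c_0)=1$ and $\sum\eta_j=1/16$, we conclude that
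\begin{equation}\label{eq:gap}
 \Lambda_q(c_j)\ge\tfrac34\quad\text{for all }j,\qquad
 \Lambda_p(c_j)\to0\quad\text{for }1<p<q .
\end{equation}

\medskip\noindent\textbf{Step 2. The limit function.}
The functions $b_j=u_j-c_j\ge0$ increase with $j$, because $b_{j+1}\ge u_{j+1}-\tilde c_j=b_j$. Their integrals are at most $2$, so $b_j\uparrow b$ with $b\in L^1(\sigma)$. By \eqref{eq:gap} and property (1), $\int c_j\,d\sigma\to0$. Hence $u_j\to b$ in $L^1(\sigma)$. The formula
\[
 h_j(z)=\int_\Sigma(2S(z,\zeta)-1)\,u_j(\zeta)\,d\sigma(\zeta)
\]
shows that $h_j$ converges locally uniformly to some $h$, with $\re h=\cP[b]\ge0$ and $h(0)=a$. Thus $f_0=e^{-h}$ is bounded, $\log|f_0|=-b$ a.e.\ on $\Sigma$, and $\log|f_0(0)|=-a$.

Property (2) gives $\Lambda_p(-b_j)=\Lambda_p(c_j)-h_j(0)$ for every $p>1$. If $1<p<q$, then \eqref{eq:gap} yields
\[
 \Lambda_p(-b)\le\Lambda_p(-b_j)\longrightarrow-a .
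\]
At the exponent $q$, the upper semicontinuity in property (3) yields
\[
 \Lambda_q(-b)\ge\limsup_j\Lambda_q(-b_j)\ge\tfrac34-a .
\]
By \eqref{eq:test}, $\cE(f_0)=(0,q)$.

\medskip\noindent\textbf{Step 3. Continuity up to the boundary.}
Let $f=f_0\prod_j\exp(-2^{-j}h_j)$. Each factor of the product is invertible in $A(\Omega)$, so $\cE(f)=(0,q)$ by \eqref{eq:product}. Moreover, $f$ is the locally uniform limit of the functions
\[
 F_J=\exp\Bigl(-h_J-\sum_{j\le J}2^{-j}h_j\Bigr)\in A(\Omega).
\]
We show that $(F_J)$ is uniformly Cauchy on $\Sigma$. Fix $j$. On the set $\{u_{j+1}>U_j\}$ we have $|F_J|\le\exp(-2^{j-1})$ for all $J>j$. Off this set $\tilde c_j\le U_j$, so $c_{j+1}=0$. At any point where $c_i=0$ we have $|h_{i+1}-h_i|\le2\eta_i$ and $\tilde c_i\le2\eta_i\le U_i$, hence also $c_{i+1}=0$. So $h_i$, and therefore $F_J$, converges uniformly off $\{u_{j+1}>U_j\}$. Since $j$ is arbitrary, $f\in A(\Omega)$.

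\medskip\noindent\textbf{Step 4. Closed intervals.}
Steps 1 and 2, applied with $q+1/n$ in place of $q$, give functions $h^{(n)}$ with $\re h^{(n)}\ge0$, $0<h^{(n)}(0)\le2$ and $\cE(e^{-h^{(n)}})=(0,q+1/n)$. By property (5), $g=\prod_n\exp(-2^{-n}h^{(n)})$ satisfies $\cE(g)=(0,q]$.

\medskip\noindent\textbf{Step 5. Other polyballs.}
Let $r\ge2$. For $k=1,2$ choose an inner function $I_k$ of the $k$-th block of variables with $I_k(0)=0$. If the block is a disk, take the coordinate function. The map $I=(I_1,I_2)$ carries $\sigma$ to Haar measure on $\bT^2$. So composition with $I$ is an isometry of $H^p(\bD^2)$ into $H^p(\Omega)$, and $\cE(f)\subseteq\cE(f\circ I)$ for $f\in H^\infty(\bD^2)$.

Conversely, let $P$ be a polynomial on $\Omega$. If $m,n$ are integers and one of them is positive, then $\int PI_1^mI_2^n\,d\sigma=0$, as one sees by integrating first over the corresponding block. Hence the conditional expectation of $P$ given $I$ has the form $Q\circ I$ with $Q\in H^\infty(\bD^2)$. For $p\ge1$ it follows that
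\[
 \|Qf-1\|_{H^p(\bD^2)}\le\|P\cdot(f\circ I)-1\|_{H^p(\Omega)} .
\]
Thus $\cE(f\circ I)$ and $\cE(f)$ agree on $[1,\infty)$, and the examples on the bidisk transfer to $\Omega$. On a polydisk, composition with $I$ also preserves continuity.
\end{proof}

\section{Theorem B: Exponents below two}

We use the following theorem of Berndtsson \cite[Theorem~1.1]{Ber06}. Let $\phi$ be plurisubharmonic on a pseudoconvex domain in $\bC_\lambda\times\bC^d_z$, and let $K_\lambda$ be the Bergman kernel of the fiber over $\lambda$ with the weight $e^{-\phi(\lambda,\cdot)}$. Then $\log K_\lambda(z,z)$ is plurisubharmonic or identically $-\infty$.

\begin{lemma}\label{lem:extension}
If $v$ is continuous and plurisubharmonic on $\bC^d$, then there is $G\in H^2(\bB_d)$ with $G(0)=1$ and $\|Ge^{-v}\|_2\le e^{-v(0)}$.
\end{lemma}

\begin{proof}
Let $V$ be normalized volume on $\bB_d$. For $\lambda\in\bC$, let $m(\lambda)$ be the minimum of $\int_{\bB_d}|G(z)|^2e^{-2v(\lambda z)}\,dV$ over holomorphic $G$ with $G(0)=1$. This is the reciprocal of a weighted Bergman kernel at the origin, so $-\log m$ is subharmonic. It is also radial. Hence
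\[
 m(1)\le m(\rho)\le m(0)=e^{-2v(0)},\qquad0<\rho<1 .
\]
Let $G$ be the minimizer for $\lambda=1$. By scaling, the integral of $|G|^2e^{-2v}$ over $\rho\bB_d$ is at least $\rho^{2d}m(\rho)\ge\rho^{2d}m(1)$. Therefore
\[
 \frac1{1-\rho^{2d}}\int_{\bB_d\setminus\rho\bB_d}|G|^2e^{-2v}\,dV\le m(1)\le e^{-2v(0)} .
\]
The left side is an average of means over spheres. Since $v$ is bounded on the ball and the means of $|G|^2$ increase with the radius, $G\in H^2$. Letting $\rho\to1$ gives the estimate.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
Suppose $P_nf\to1$ in $H^{p_0}$ for some $p_0>0$ and some polynomials $P_n$. Then $f$ has no zeros and $P_n(0)\to1/f(0)$. Let $1<p<2$, write $1/p=1/2+1/m$, and put $t=p_0/m$. Apply Lemma~\ref{lem:extension} to $v=t\log(|P_n|+\eps)$. By H\"older's inequality,
\[
 \|Gf^t\|_p\le\|Ge^{-v}\|_2\,\|e^vf^t\|_m\le(|P_n(0)|+\eps)^{-t}\,\bigl\|(|P_n|+\eps)f\bigr\|_{p_0}^t .
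\]
Letting $\eps\to0$ and then $n\to\infty$ gives $\Lambda_p(\log|f^t|)\le\log|f^t(0)|$. By \eqref{eq:test} and property (5), $p\in\cE(f^t)=\cE(f)$.
\end{proof}

\section{Examples}

In the first two examples, $\Omega$ is a polyball other than the disk and $f$ is a bounded function with $\cE(f)=(0,2)$.

\begin{example}
Kernels of co-analytic Toeplitz operators need not have any extra integrability. The kernel of $T_{\bar f}$ on $H^2(\Omega)$ is the orthogonal complement of $[f]_2$, so it is nonzero. Suppose that an element $G$ of this kernel lies in $L^{p'}(\sigma)$ for some $p'>2$. Then $G$ annihilates $[f]_p=H^p$, so $G=0$. On the disk, by contrast, every nonzero kernel of this kind is a model space and contains nonzero bounded functions.
\end{example}

\begin{example}
For a polynomial, the set of $s$ for which it is cyclic in the Dirichlet-type space $\sD_s(\Omega)$ is closed \cite[Theorem~B]{Sam26}. This is false for bounded outer functions. For $s<0$ the square of the norm of $\sD_s(\Omega)$ is comparable to
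\[
 \int_0^1\|F(\rho\,\cdot)\|_2^2\,(1-\rho)^{-s-1}\,d\rho .
\]
The bound $|F(\rho\zeta)|^p\le C(1-\rho)^{-D}\|F\|_p^p$ shows that $H^p$ embeds in $\sD_s(\Omega)$ when $p<2$ and $D(2-p)/p<-s$. Hence $f$ is cyclic in $\sD_s(\Omega)$ for every $s<0$, but not in $\sD_0(\Omega)=H^2(\Omega)$.
\end{example}

\begin{example}
The same dependence on the exponent occurs for Dirichlet series. Take $f\in A(\bD^2)$ with $\cE(f)=(0,2)$ and consider $f(2^{-s},3^{-s})$. Under the Bohr correspondence this is $f(z_1,z_2)$ on the infinite torus, and integrating out the remaining variables is a contraction on $L^2$. So this bounded Dirichlet series is cyclic in the Hardy space $\mathcal H^p$ for every $p<2$, but not in $\mathcal H^2$. Cyclicity in $\mathcal H^2$ is the Beurling--Wintner problem on completeness of dilations \cite{HLS97,Nik12}, which therefore cannot be reduced to any smaller exponent.
\end{example}

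\end{document}
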